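# Irreversible annihilation in a fluctuating fluid beyond the loop expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the reaction $A+A\to\varnothing$ in a fluid governed by the stochastic Navier–Stokes equation. For a two-dimensional fluid in thermal equilibrium, with an ultraviolet cutoff, we prove that the mean density lies between two constant multiples of $\sqrt{\ln t}/t$. The proof holds at arbitrary coupling. It also shows that the decay exponent equals one in every stationary homogeneous incompressible flow with $d\ge2$. Below two dimensions we use the renormalization group to find the thermal decay exponent to all orders. Its value $2d/(d+2)$ corrects the published two-loop result. The same method gives the exact boundaries of the scaling regimes and universal amplitudes of the density.

## INTRODUCTION

The reaction $A+A\to\varnothing$ is among the simplest processes for which classical chemical kinetics fails. The rate equation $\partial_t n=-\kappa n^2$ gives $n\sim t^{-\alpha}$ with decay exponent $\alpha=1$ in any dimension. For $d\le2$, however, two diffusing particles that have met once will meet again, and the reaction is limited by the search for new partners. Diffusion alone then gives $\alpha=d/2$ for $d<2$ and $n\sim\ln t/t$ for $d=2$ [1–3].

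A scaling argument suggests what happens in a fluid. Let $\Gamma(t)$ be the mean time that two particles spend together within a time $t$ after a meeting. When $\Gamma$ is large, the effective rate constant is $1/\Gamma$, so $n\sim\Gamma(t)/t$. In two dimensions thermal velocity fluctuations make the diffusivity grow as $D(t)\sim\sqrt{\ln t}$ [4]. One therefore expects $\Gamma\sim\int dt/(Dt)\sim\sqrt{\ln t}$.

Quenched solenoidal drift was treated by the renormalization group (RG) in Ref. [5], and Navier–Stokes drift at one loop in Ref. [6]. The most detailed results are those of Hnatič, Honkonen and Lučivjanský [7, 8], reviewed in Ref. [9]. They worked to two loops in a double expansion in $\Delta=(d-2)/2$ and the forcing exponent $\epsilon$. For the thermal regime Ref. [7] reports

$$\alpha=1+\frac\Delta2+\frac{\Delta^2}{2}\quad(d<2),\qquad n\propto\frac{\sqrt{\ln t}}{t}\quad(d=2).\tag{1}$$

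The coefficient of $\Delta^2$ was obtained numerically, and the amplitude at $d=2$ was left undetermined. The thermal and kinetic stability regions were found to overlap. All these results rest on an expansion in the coupling constants.

Rigorous work has addressed reaction and advection separately. Densities of coalescing random walks are controlled on lattices and more general graphs [1, 10]. Logarithmic superdiffusion has been proved for a tracer in a frozen Gaussian flow [11] and for driven diffusive systems [12, 13]. The two-dimensional thermal Navier–Stokes equation has been analysed at weak coupling [14]. We know of no proof of the second law in (1) for any random flow.

The aim of this paper is to remove the restriction to low orders of perturbation theory. For the model of Sec. I, in a periodic box of side $L$, we prove

$$\boxed{\;c\,\frac{\sqrt{\ln t}}{t}\le n(t)\le C\,\frac{\sqrt{\ln t}}{t},\qquad 2\le t\le L^2,\quad d=2.\;}\tag{2}$$

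The temperature, viscosity, diffusivity, reaction rate and initial density are arbitrary positive numbers. The constants $c,C>0$ depend on them, but not on $t$ or $L$. The Navier–Stokes nonlinearity is retained in full.

The paper is organized as follows. Sec. I defines the model. In Sec. II the many-particle problem is reduced to a two-particle problem for an arbitrary incompressible flow. In Sec. III the two-particle problem is estimated for the thermal fluid, which proves (2). These sections and the appendices are rigorous. Sec. IV treats the general forcing of Ref. [7] within renormalized perturbation theory.

## I. MASTER EQUATION FOR ANNIHILATION IN A RANDOM FLOW

### A. LATTICE MODEL

The particles live on the lattice $(\mathbb Z/L\mathbb Z)^d$, $d\ge2$. A flow is a set of random fluxes $b_t(x,y)$ on nearest-neighbour bonds, continuous in time, with

$$b_t(x,y)=-b_t(y,x),\qquad \sum_y b_t(x,y)=0 .$$

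Its law is invariant under shifts of space and time, and the particles do not act on it.

A particle hops from $x$ to a neighbour $y$ at rate $D_0+\max\{b_t(x,y),0\}$. Each pair on the same site annihilates at rate $\kappa$, which is $2K_0$ in the master equation of Ref. [7]. The initial state is Poissonian with density $n_0$ and independent of the flow. Angular brackets denote the average over all randomness. The constants $c,C$ may change from line to line.

Let $p(t,x;t',y)$ be the transition probability of one particle in a given flow. By incompressibility, its sum over $x$ equals one, as does its sum over $y$. The antisymmetric part of the hopping rates drops out of $\partial_{t'}\sum_yp^2$, and the symmetric part is at least $D_0$. The standard argument of Nash [15] therefore gives

$$p(t,x;t',y)\le C(1+t'-t)^{-d/2},\qquad 0\le t'-t\le2L^2,\tag{3}$$

with $C$ independent of the flow.

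For two particles in the same flow, define

$$G(t)=\Big\langle\sum_yp(0,0;t,y)^2\Big\rangle,\qquad\Gamma(t)=\int_0^tG(t')\,dt',$$

$$W(t)=\sum_y{\rm Prob}\{\text{an isolated pair started at }0,y\text{ has reacted by time }t\}.$$

For two non-reacting particles, the probability of sharing a site at a given time, summed over the starting point $y$, equals one. Hence $W(t)\le\kappa t$.

### B. THERMAL VELOCITY FIELD

For $d=2$ we take

$$\mathbf v(x,t)=\frac{\sqrt T}{L}\sum_{0<|k|\le1}\frac{ik^\perp}{|k|}\,\xi_k(t)\,e^{ik\cdot x},\qquad k\in\frac{2\pi}{L}\mathbb Z^2,\quad \xi_{-k}=\bar\xi_k ,$$

where $k^\perp=(-k_2,k_1)$. The field obeys

$$\partial_t\mathbf v+P(\mathbf v\cdot\nabla)\mathbf v=\nu_0\nabla^2\mathbf v+\mathbf f .\tag{4}$$

Here $P$ projects onto the retained transverse modes. The force is Gaussian and white in time, with the thermal kernel $d_f(k)=2\nu_0Tk^2$. The parameter $T$ is the thermal energy divided by the mass density.

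The nonlinear term conserves energy and phase volume. Independent standard complex Gaussian amplitudes, one for each pair $\pm k$, are therefore stationary, and we start the fluid in this state. The flux $b_t(x,y)$ is the flux of $\mathbf v$ through the common side of the unit squares centred at $x$ and $y$.

## II. REDUCTION TO THE TWO-PARTICLE PROBLEM

In this section the flow is arbitrary. Constants depend only on $d$, $D_0$, $\kappa$ and $n_0$.

### A. LOWER BOUND FOR THE NUMBER DENSITY

The argument of this subsection is classical [1, 2, 10]. Consider coalescing particles of initial density $2n_0$, with any two clusters on the same site merging at rate $\kappa$. Mark each initial particle independently with probability $1/2$. The clusters with an odd number of marks then form exactly our annihilating system. Given the history of mergers, each cluster is odd with probability $1/2$.

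It follows that $n(t)=n_0\langle1/M\rangle$, where $M$ is the size of the cluster containing a tagged particle. Any two particles behave as an isolated pair until their clusters merge, so $\langle M\rangle=1+2n_0W(t)$. Jensen's inequality gives

$$n(t)\ge\frac{n_0}{1+2n_0W(t)} .\tag{5}$$

### B. UPPER BOUND FOR THE NUMBER DENSITY

The upper bound is harder, because the surviving particles are correlated with each other and with the flow. We use a weighted count of collisions that requires no knowledge of these correlations.

Take any instant as the origin of time, and let $n$ be the mean density at that instant. Fix $3\le\tau\le L^2$ with $n\tau\ge1$. Label the particles then present by $i$, with positions $x_i$, and put

$$p_i(x,t)=p(0,x_i;t,x),\qquad f=\sum_ip_i,\qquad h=f+n .$$

Then $\langle f\rangle=n$, $\langle h\rangle=2n$, and

$$h(y,t')=\sum_xh(x,t)\,p(t,x;t',y).\tag{6}$$

Continue every trajectory after its particle has died. Give each pair a clock that rings at rate $\kappa$ while the two trajectories share a site. A ring annihilates the pair if both members are alive. Thus after any ring, at least one member of the pair is dead.

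Assign the weight $1/[\kappa\tau h(x,t)]$ to a ring at $(x,t)$ with $\tau\le t\le2\tau$. Let $U_{ij}$ be the total weight for the pair $i,j$, and let $U_i=\sum_{j\ne i}U_{ij}$. Write $[U]=L^{-d}\langle\sum_iU_i\rangle$ and $[U^2]=L^{-d}\langle\sum_iU_i^2\rangle$.

The particles dead at time $2\tau$ carry at least half of $\sum_iU_i$. By the Cauchy–Schwarz inequality,

$$n-n(2\tau)\ge\frac{[U]^2}{4[U^2]} .\tag{7}$$

For the first moment we use $\langle f^2/h\rangle\ge\langle f\rangle^2/\langle h\rangle$. Equation (3) also gives $\sum_ip_i^2\le Cf/\tau$ for $\tau\le t\le 2\tau$. Hence

$$[U]=\frac1\tau\int_\tau^{2\tau}\Big\langle\frac{f^2-\sum_ip_i^2}{h}\Big\rangle dt\ge\frac n2-\frac C\tau .\tag{8}$$

The second moment has three contributions.

(*i*) Two rings with different partners. Given the flow, the initial positions and the trajectory of $i$, the variables $U_{ij}$ are independent. Their means add up to at most one, because $f\le h$. This contribution is at most $n$.

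(*ii*) The same ring counted twice. This contribution is at most $1/(\kappa\tau)$.

(*iii*) Two rings of the same pair, at $(x,t)$ and $(y,t')$ with $t<t'$. Summed over pairs, their intensity is at most $\kappa^2f(x,t)^2p(t,x;t',y)^2$.

Together these give

$$[U^2]\le n+\frac1{\kappa\tau}+\frac2{\tau^2}\iint_{\tau<t<t'<2\tau}I(t,t')\,dt\,dt',\tag{9}$$

$$I(t,t')=L^{-d}\Big\langle\sum_{x,y}p(t,x;t',y)^2\,\frac{h(x,t)}{h(y,t')}\Big\rangle .$$

Bounding one factor $p$ by (3) and using (6), we obtain

$$I(t,t')\le C(1+t'-t)^{-d/2}.\tag{10}$$

For $d\ge3$ the double integral in (9) is therefore at most $C\tau$.

For $d=2$ we need a finer estimate. Put $a=h(x,t)/h(y,t')$. Terms with $a\le e^2$ contribute at most $e^2G(t'-t)$ to $I$. For $a>e^2$ we have $a\le\phi(a)$, where $\phi(a)=a\ln a-a+1$ is non-negative for all $a>0$.

Introduce the entropy $S(t)=\langle h\ln(h/n)\rangle\ge0$. Equation (6) and the two normalizations of $p$ give

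$$L^{-2}\Big\langle\sum_{x,y}p(t,x;t',y)\,h(y,t')\,\phi(a)\Big\rangle=S(t)-S(t').$$

In particular $S$ is non-increasing. Since $h\ge n$, it follows from (3) that

$$I(t,t')\le e^2G(t'-t)+\frac Cn\,\frac{S(t)-S(t')}{1+t'-t}.\tag{11}$$

The occupation numbers are dominated by those of the non-reacting system, which remain Poissonian. Hence $\langle h(x,0)^2\rangle\le C$, and Jensen's inequality yields

$$S(0)\le2n\ln\frac{\langle h(x,0)^2\rangle}{2n^2}\le Cn\ln\tau .$$

At fixed lag $t'-t$, the integral of $S(t)-S(t')$ over $t$ is at most $(t'-t)S(0)$. By (11), lags below $\tau/\ln\tau$ therefore contribute at most $e^2\tau\Gamma(\tau)+C\tau$ to the double integral. By (10), larger lags contribute at most $C\tau\ln\ln\tau$. We arrive at

$$[U^2]\le n+\frac{C\Phi(\tau)}{\tau},\qquad
\Phi(\tau)=\begin{cases}1+\Gamma(\tau)+\ln\ln\tau,&d=2,\\ 1,&d\ge3.\end{cases}\tag{12}$$

Choose $C_1\ge\max\{1,3n_0\}$ so large that $n\tau\ge C_1\Phi(\tau)$ implies $[U]\ge n/4$ and $[U^2]\le2n$. Under this condition, (7) shows that the density loses at least $1/128$ of its value in time $2\tau$.

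Return to the original time variable and fix $3\le t\le L^2$. Suppose that $n(t)\ge256\,C_1\Phi(t)/t$, and define

$$t_0=0,\qquad \tau_j=\frac{C_1\Phi(t)}{n(t_j)},\qquad t_{j+1}=t_j+2\tau_j .$$

As long as $t_j\le t$, we have $3\le\tau_j\le t/256$. The preceding estimate then applies and gives $\tau_{j+1}\ge(128/127)\tau_j$. Summing the geometric series gives $t_{j+1}\le256\tau_j\le t$.

Thus all $t_j$ lie below $t$, while $n(t_j)\to0$. This contradicts the assumption, and we conclude that

$$n(t)\le C\,\Phi(t)/t,\qquad3\le t\le L^2.\tag{13}$$

Combining (3), (5) and (13), we obtain for every flow of Sec. I A

$$\frac ct\le n(t)\le\frac{C\ln t}{t}\quad(d=2),\qquad\frac ct\le n(t)\le\frac Ct\quad(d\ge3).\tag{14}$$

The constants do not depend on the flow. Hence $\alpha=1$ for $d\ge2$, whether the stirring is thermal or turbulent.

## III. FIELD-THEORETIC STUDY OF THE TWO-PARTICLE PROBLEM

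We now turn to the thermal flow (4). By (5) and (13), the result (2) follows if, for all sufficiently large $t\le L^2$,

$$\Gamma(t)\le C\sqrt{\ln t},\qquad W(t)\le\frac{Ct}{\sqrt{\ln t}} .\tag{15}$$

Bounded times are covered by $n_0/(1+2n_0\kappa t)\le n\le n_0$. Below we put $s=1/t$ and $N=\ln t$.

### A. RESOLVENT EQUATION

The positions $x,y$ of two non-reacting particles and the amplitudes $\xi$ form a Markov process. On its translation-invariant functions we use the scalar product

$$(F,F')=L^{-2}\sum_{x,y}\langle\bar FF'\rangle .$$

The generator has the form $\mathcal A-H$. The symmetric operator $H\ge0$ describes viscosity and forcing, together with hopping at the rates $D_0+|b|/2$. The antisymmetric operator $\mathcal A$ consists of the Euler nonlinearity and, for each particle, the advection term $F(x)\mapsto\frac12\sum_{x'}b(x,x')F(x')$. We write $\|F\|_1^2=(F,(s+H)F)$.

Let $\delta$ be the indicator of $x=y$. Both quantities in (15) are governed by the equation

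$$(s+H-\mathcal A)w=J\delta .\tag{16}$$

(*i*) For $J=1$, $w$ is the Laplace transform of the probability of sharing a site. Thus $\Gamma(t)\le e\,(\delta,w)$.

(*ii*) For $J=\kappa(1-w)$, $w$ is the mean of $e^{-st_r}$, where $t_r$ is the reaction time. Thus $0\le w\le1$ and $W(t)\le e\,(1,w)$.

Pairing (16) with $w$ and with $1$ gives

$$\|w\|_1^2=(J\delta,w),\qquad s\,(1,w)=(1,J\delta)\equiv\bar J .\tag{17}$$

These integrations by parts, and those against polynomials below, are legitimate. There are finitely many modes, and $w$ is bounded and twice differentiable by elliptic regularity. One may insert a smooth cutoff depending on the total energy, which commutes with $\mathcal A$, and then remove it.

We shall construct a trial function $\chi$, polynomial in $\xi$, with three properties:

$$\|\chi\|_1^2\le C\sqrt N,\tag{18a}$$

$$|(\mathcal A\chi+\delta,F)|\le CN^{1/4}\|F\|_1\quad\text{for all }F,\tag{18b}$$

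$$\chi(x,x)=\sigma+\zeta(x),\qquad \sigma\ge c\sqrt N,\qquad\langle|\zeta|^2\rangle\le C\sqrt N,\tag{18c}$$

where $\sigma$ is a non-random number.

These properties imply (15). Indeed, pairing (16) with $\chi$ gives

$$(\chi,(s+H)w)+(\mathcal A\chi,w)=(\chi,J\delta),$$

and therefore

$$\sigma\bar J+(\delta,w)\le CN^{1/4}\big(\|w\|_1+\|J\delta\|\big).\tag{19}$$

In case (*i*) we have $(\delta,w)=\|w\|_1^2$ and $\|J\delta\|=1$. Then (19) gives $(\delta,w)\le C\sqrt N$, which is the first bound in (15).

In case (*ii*) we have $\|w\|_1^2\le\bar J$ and $\|J\delta\|^2\le\kappa\bar J$. Then (19) gives $\bar J\le C/\sqrt N$, which by (17) is the second bound in (15).

### B. FOCK SPACE AND INTERACTION VERTICES

Fock-space estimates of resolvents go back to Refs. [12]. From Cannizzaro, Moulard and Toninelli [13] we borrow the idea of a recursive ansatz that uses a running diffusivity and only the scale-separated part of the vertex. We apply it to two particles coupled to the fluid.

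An orthonormal basis consists of the functions $L^{-1}e^{i(p\cdot x+p'\cdot y)}$ multiplied by normalized Wick monomials in $\bar\xi_{k_1},\dots,\bar\xi_{k_j}$. A basis state $X$ is thus a list of two particle momenta and $j$ fluid momenta, with zero total momentum modulo $2\pi$.

Let $Q(X)$ be the largest modulus in this list, with particle momenta taken in the first Brillouin zone. We also regard $Q$ as a diagonal operator. Discarding the non-negative term with $|b|$ in $H$, we have

$$\|F\|_1^2\ge s\|F\|^2+c\|QF\|^2 .\tag{20}$$

Multiplication by $\bar\xi_k$ acts as $\hat a_k^\dagger+\hat a_{-k}$, and differentiation with respect to it acts as $\hat a_k$. Hence $\mathcal A$ can change the number of quanta only by $+1$, $-1$ or $-3$. Antisymmetry excludes the last possibility and gives

$$\mathcal A=\mathcal A_+-\mathcal A_+^\dagger .$$

The operator $\mathcal A_+$ splits one momentum $k$ of the list into two. One is a fluid momentum $\ell$. The other, $m=k-\ell$, is of the same kind as $k$. Apart from bosonic occupation factors, the matrix element has modulus $\sqrt T\,V/L$.

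The vertex factors $V$ are given in Appendix A. They satisfy $V\le C|k|$, and there is no contribution when $k$, $\ell$ or $m$ vanishes.

Call a splitting $X\to Y$ *steep* if

$$\min\{|\ell|,|m|\}>4Q(X).$$

Write $\mathcal A_+=B+R$, where $B$ contains the steep splittings. After a steep splitting, $\ell$ and $m$ are the two largest momenta of $Y$, so $Y$ determines $X$. Consequently, **$B^\dagger MB$ is diagonal for every diagonal operator $M$.** This is the reason why a one-loop calculation will suffice.

Call a state a *cascade* if it arises by zero or more steep splittings from a state $|p,-p\rangle$ without quanta, with $\sqrt s\le|p|\le1$. Each step creates two momenta and increases $Q$ more than fourfold. A cascade therefore has distinct fluid momenta and satisfies

$$\sqrt s\le Q\le\frac54,\qquad\sum_{k\in X}|k|^{1/2}\le4Q^{1/2}.\tag{21}$$

In particular, $\sum|k|\le4Q$ and $\sum k^2\le4Q^2$. One further application of $\mathcal A$ produces momenta of modulus at most $9/4<\pi$, so no umklapp processes occur below.

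### C. CONSTRUCTION OF THE TRIAL FUNCTION

Introduce a running viscosity and an inverse Prandtl number by

$$\nu(q)=\Big[\bar\nu^2+\frac T{8\pi}\ln\frac2q\Big]^{1/2},\qquad u=\frac{\sqrt{17}-1}{2}.\tag{22}$$

The number $\bar\nu\ge1$ is a parameter of the trial function and is unrelated to $\nu_0$. On cascades, define the diagonal operator

$$\mathcal D=\nu(Q)\Big[\sum_{\rm fluid}k^2+u\,(p^2+p'^2)\Big].$$

Appendix B shows that, for a sufficiently large $\bar\nu$ depending only on $T$,

$$B^\dagger\mathcal D^{-1}B=\mathcal D-\mathcal E,\qquad cQ^2\le\mathcal E\le CQ^2\tag{23}$$

on cascades, with $\mathcal E$ diagonal.

Now put

$$\rho=\frac1L\sum_{\sqrt s\le|p|\le1}|p,-p\rangle,\qquad\chi_0=\mathcal D^{-1}\rho,\qquad\chi_{j+1}=\mathcal D^{-1}B\chi_j,\qquad\chi=\sum_{j\ge0}\chi_j .$$

The series terminates, because $Q$ grows geometrically and is bounded. The term $\chi_j$ consists of cascades with $j$ quanta.

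By construction $B\chi_j=\mathcal D\chi_{j+1}$ and $B^\dagger\chi_0=0$. Equation (23) gives $B^\dagger\chi_{j+1}=(\mathcal D-\mathcal E)\chi_j$. Summing over $j$, we obtain the exact relation

$$(B-B^\dagger)\chi=-\rho+\mathcal E\chi .\tag{24}$$

Similarly, $(\chi_{j+1},\mathcal D\chi_{j+1})=(\chi_j,(\mathcal D-\mathcal E)\chi_j)$. This telescopes to

$$(\chi,\mathcal E\chi)=(\chi_0,\mathcal D\chi_0)=\frac1{L^2}\sum_{\sqrt s\le|p|\le1}\frac1{2u\,\nu(|p|)\,p^2}\equiv\sigma .\tag{25}$$

The shell $|p|\sim2^{-j}$ contributes an amount of order $(1+j)^{-1/2}$. Since $\sqrt s\ge1/L$, the number of non-empty shells is of order $N$. With (23) this gives

$$c\sqrt N\le\sigma\le C\sqrt N,\qquad\|Q\chi\|^2\le C\sqrt N .\tag{26}$$

### D. ESTIMATES OF THE REMAINING TERMS

We begin with (18b). By (24),

$$\mathcal A\chi+\delta=(\delta-\rho)+\mathcal E\chi+(R-R^\dagger)\chi .$$

Since $\delta=L^{-1}\sum_p|p,-p\rangle$, inequality (20) gives

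$$|(\delta-\rho,F)|^2\le C\|F\|_1^2\,\frac1{L^2}\sum_{|p|<\sqrt s\ \text{or}\ |p|>1}\frac1{s+p^2}\le C\|F\|_1^2 ,$$

where we used $sL^2\ge1$. By (23), $|(\mathcal E\chi,F)|\le C\|Q\chi\|\,\|QF\|$.

The last term involves only non-steep splittings $X\to Y$ in which $X$ or $Y$ is a cascade. For these,

$$|\ell|,|m|\le5Q(X),\qquad\tfrac12Q(X)\le Q(Y)\le5Q(X).$$

By (21), both states satisfy $\sum|k|^{1/2}\le CQ^{1/2}$. Their occupation numbers are at most three, so $|R_{YX}|\le C|k|/L$.

Give each such splitting with $R_{YX}\ne0$ the weight

$$\omega_{YX}=\frac{|k|}{L^2\sqrt{|\ell||m|}} .$$

At fixed $X$ we sum over the parent momentum and over $\ell$. Using $2/\sqrt{|\ell||m|}\le1/|\ell|+1/|m|$, we find

$$\sum_Y\omega_{YX}\le\sum_{k\in X}|k|\,\frac1{L^2}\sum_{0<|\ell|\le5Q(X)}\frac1{|\ell|}\le CQ(X)^2 .$$

At fixed $Y$ we sum over the pairs of momenta that can be merged:

$$\sum_X\frac{|R_{YX}|^2}{\omega_{YX}}\le CQ(Y)\Big(\sum_{\ell\in Y}|\ell|^{1/2}\Big)^2\le CQ(Y)^2 .$$

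The Cauchy–Schwarz inequality now bounds the sum over these splittings:

$$\sum|R_{YX}|\,|F_X|\,|F'_Y|\le C\|QF\|\,\|QF'\| .\tag{27}$$

The constant does not depend on the number of quanta. Taking either function to be $\chi$ covers both $R\chi$ and $R^\dagger\chi$. Together with (20) and (26), this proves (18b).

Next consider (18a). By (21), the terms of $\|\chi\|_1^2$ containing $s$, $\nu_0$ and $D_0$ are at most $C\|Q\chi\|^2$. The term with $|b|$ is at most $C\|\nabla\chi\|\,\|b\nabla\chi\|$, where $\nabla$ is the lattice gradient.

On a given bond $b=\hat b+\hat b^\dagger$, with $\hat b=\sum_kb_k\hat a_k$ and $|b_k|\le\sqrt T/L$. At fixed particle positions, $F=\nabla\chi$ contains only fluid states with $\sum|k|\le5$. Therefore

$$\|\hat bF\|^2\le\sum_k\frac{|b_k|^2}{|k|}\,\sum_k|k|\,\|\hat a_kF\|^2\le C\|F\|^2 .$$

The commutation relations give $\|\hat b^\dagger F\|^2=\|\hat bF\|^2+\sum_k|b_k|^2\|F\|^2\le C\|F\|^2$. Thus $\|\chi\|_1^2\le C\|Q\chi\|^2$, and (26) proves (18a).

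Finally consider (18c). We have $\chi_0(x,x)=\sigma$, so $\zeta=\sum_{j\ge1}\chi_j(x,x)$. Fix a non-empty set of fluid momenta with largest modulus $q$. Every cascade with this fluid content has $q\le Q\le5q/4$, as its last splitting shows. Such a cascade is specified by one particle momentum, so there are at most $C(qL)^2$ of them.

The coefficient of the corresponding Wick monomial in $\zeta$ therefore has squared modulus at most

$$\Big(\frac1L\sum_X|\chi_X|\Big)^2\le C\sum_XQ(X)^2|\chi_X|^2 ,$$

where the sums run over these cascades. Summing over fluid contents gives $\langle|\zeta|^2\rangle\le C\|Q\chi\|^2$, and (26) proves (18c).

This establishes (15) and completes the proof of (2).

## IV. SCALING REGIMES TO ALL ORDERS OF PERTURBATION THEORY

We now consider the continuum model of Ref. [7] in dimension $d=2+2\Delta$, with the kernel

$$d_f=g_{10}\nu_0^3k^{4-d-2\epsilon}+g_{20}\nu_0^3k^2 .$$

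The results of this section hold in the sense of the $\epsilon,\Delta$ expansion. Unlike (2) and (14), they are not rigorous theorems.

### A. IR STABLE FIXED POINTS AND DECAY EXPONENTS

We take from Ref. [7] the renormalization relations $\nu_0=\nu Z_1$ and $g_{20}=g_2\mu^{-2\Delta}Z_3Z_1^{-3}$, and the RG functions

$$\beta_{g_1}=g_1(-2\epsilon+3\gamma_1),\qquad\beta_{g_2}=g_2(2\Delta+3\gamma_1-\gamma_3),$$

$$\beta_u=u(\gamma_1-\gamma_2),\qquad\beta_\lambda=\lambda(2\Delta-\gamma_4+\gamma_2).$$

Here $u=D/\nu$ is a running charge and $\lambda$ is the dimensionless reaction constant. The decay exponent is $\alpha=1+\gamma_4^*/z$, where $z=2-\gamma_1^*$.

At a fixed point with $u^*,\lambda^*\ne0$ we have $\gamma_2^*=\gamma_1^*$ and $\gamma_4^*=2\Delta+\gamma_1^*$. Hence

$$\alpha=d/z .\tag{28}$$

For $g_1=0$ the fluid is in equilibrium, and its equal-time correlation function is exactly $TP_{ij}(k)$ [4], with

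$$T=\tfrac12g_{20}\nu_0^2=\tfrac12g_2\nu^2\mu^{-2\Delta}\,Z_3/Z_1 .$$

The velocity field is not renormalized, so this expression must be free of poles. In minimal subtraction this forces $Z_3=Z_1$ at $g_1=0$.

Then $\beta_{g_2}=2g_2(\Delta+\gamma_1)$, so $\gamma_1^*=-\Delta$. This is the dynamic exponent $z=1+d/2$ of Ref. [4]. Equation (28) gives the thermal decay exponent to all orders:

$$\boxed{\;\alpha=\frac{2d}{d+2}=1+\frac\Delta2-\frac{\Delta^2}4+\frac{\Delta^3}8-\dots\;}\tag{29}$$

The second-order term differs from that in (1). The two-loop functions printed in Ref. [7] do not satisfy $\gamma_1=\gamma_3$ at $g_1=0$, apparently because of two misprints.

First, at $\Delta=-\epsilon$ the two forcing terms coincide, so $\gamma_1$ must depend only on $g_1+g_2$. This requires an additional term $-\bar g_2^{\,2}/512$ in the printed $\gamma_1$. Second, if the term $-3\bar g_1^{\,2}/512$ in $\gamma_3$ is read as $-3\bar g_2^{\,2}/512$, the identity then holds at two loops.

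The boundaries between the regimes are also exact. Since $\beta_{g_1}\propto g_1$, the thermal point has the stability eigenvalue

$$-2\epsilon+3\gamma_1^*=-(2\epsilon+3\Delta).$$

On the line $2\epsilon+3\Delta=0$ the thermal point also satisfies the kinetic condition $\gamma_1^*=2\epsilon/3$. The kinetic coordinate $g_1^*$, which has a simple zero there at leading order, therefore changes sign on this line to all orders.

Likewise $\gamma_4=0$ at $\lambda=0$. Indeed, incompressibility extracts an external momentum from every vertex correction of first order in $\lambda$. The eigenvalue in the $\lambda$ direction at $\lambda=0$ is thus exactly $d-z$, and the non-trivial $\lambda^*$ passes through zero at $d=z$.

Near the origin of the $(\epsilon,\Delta)$ plane we obtain the following regimes.

| Fixed point | Region | $z$ | $\alpha$ |
|---|---|---|---|
| (*i*) Gaussian | $\epsilon<0,\ \Delta>0$ | $2$ | $1$ |
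| (*ii*) thermal | $\Delta<0,\ 2\epsilon+3\Delta<0$ | $1+d/2$ | $2d/(d+2)$ |
| (*iii*) kinetic, $\lambda^*\neq0$ | $-2\epsilon/3<\Delta<-\epsilon/3$ | $2-2\epsilon/3$ | $3d/(6-2\epsilon)$ |
| (*iv*) kinetic, $\lambda^*=0$ | $\epsilon>0,\ \Delta>-\epsilon/3$ | $2-2\epsilon/3$ | $1$ |

The exponents in (*i*), (*iii*) and (*iv*) agree with Ref. [7]. The overlap of (*ii*) and (*iii*) reported there is absent, and $\alpha$ is continuous across every boundary.

### B. UNIVERSAL AMPLITUDES OF THE NUMBER DENSITY

Let $r=-dn/dt$. Reactions remove coincident pairs at rate $r$, which acts as a negative source for the connected pair correlation. A deficit created at time $t'$ returns to zero separation with weight $G(t-t')$. Each of its two legs decays at the linearized rate $2r/n$, which gives a factor $[n(t)/n(t')]^2$ per leg. Since $r/\kappa$ is the pair density at contact,

$$\frac{r(t)}\kappa+\int_0^tG(t-t')\Big[\frac{n(t)}{n(t')}\Big]^4r(t')\,dt'=n^2(t).\tag{30}$$

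This equation contains the one-loop density graphs with any number of insertions of $n$. It also contains the vertex graphs through two loops, namely the double bubble and the bubble with one velocity line. It therefore determines the first two terms in the expansion of the amplitude.

In regimes (*ii*) and (*iii*), both $G$ and $n$ decay as $t^{-d/z}=t^{-\alpha}$ with $\alpha<1$. The first term of (30) is then asymptotically negligible, and substitution gives $n/G=\alpha\int_0^1(1-x)^{-\alpha}x^{3\alpha-1}dx$. To the accuracy of (30),

$$\lim_{t\to\infty}\frac{n(t)}{G(t)}=\frac1{1-\alpha}-\frac52+O(\epsilon,\Delta).\tag{31}$$

The memory integral neglected in Ref. [7] contributes $-3/2$ to the constant term.

As a check, remove the flow, so that $G=(8\pi Dt)^{-d/2}$ and $\alpha=d/2$. Equation (31) becomes

$$n\,(Dt)^{d/2}=\frac1{4\pi(2-d)}+\frac{2\ln8\pi-5}{16\pi}+\dots,$$

which is Lee's amplitude [3].

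In the two-dimensional thermal fluid the couplings tend to zero logarithmically, so the one-loop flow controls the leading asymptotics. This flow gives $\nu^2\simeq T\ln t/(16\pi)$ and $D/\nu\to u^*=(\sqrt{17}-1)/2$, as in (22). Then $G\simeq1/(8\pi Dt)$, and (30) reduces to $n\simeq\Gamma/t$. Integration yields

$$n(t)\simeq\frac{1+\sqrt{17}}{8\sqrt{\pi T}}\;\frac{\sqrt{\ln t}}{t}.\tag{32}$$

The amplitude depends only on the temperature and mass density of the fluid. The viscosity, diffusivity, reaction rate and initial density all drop out.

## CONCLUSIONS

We have proved that annihilating particles in a two-dimensional thermal Navier–Stokes fluid, regularized as in Sec. I, have mean density of order $\sqrt{\ln t}/t$. The upper and lower bounds match up to constants, hold at any coupling, and are uniform in the size of the system.

The proof has two independent parts. Inequalities (5) and (13) bound the density by two-particle quantities in any stationary homogeneous incompressible flow. The trial function of Sec. III then turns the one-loop flow of viscosity and diffusivity into bounds for the full nonlinear model.

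Within the RG, we have replaced the two-loop thermal exponent by the all-orders value $2d/(d+2)$ and removed the overlap of stability regions. We have also obtained the amplitudes (31) and (32).

The bounds do not identify the constant in (32), and its rigorous derivation remains open. So does the extension of (2) to forcing with an irrelevant non-local part, for which the stationary state of the fluid is no longer Gaussian.

## Appendix A: Explicit form of the vertex factors

For a fluid parent $k=\ell+m$, the vorticity form of (4) gives, per unordered pair $\{\ell,m\}$,

$$V_f=\frac{|\ell\times m|\,|m^2-\ell^2|}{|k|\,|\ell|\,|m|}.$$

Since $|\ell\times m|\le|k|\min\{|\ell|,|m|\}$ and $|m^2-\ell^2|\le2|k|\max\{|\ell|,|m|\}$, we have $V_f\le2|k|$.

A velocity mode $\ell$ produces bond fluxes in the two lattice directions with amplitudes $(2i/|\ell|)\big(-\sin\frac{\ell_2}2,\ \sin\frac{\ell_1}2\big)$, referred to the bond midpoints. For a particle parent $k$, the advection term therefore gives

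$$V_p=\frac2{|\ell|}\Big|\sin\frac{\ell_2}2\,\sin\Big(k_1-\frac{\ell_1}2\Big)-\sin\frac{\ell_1}2\,\sin\Big(k_2-\frac{\ell_2}2\Big)\Big| .$$

This vanishes at $k=0$ and at $k=\ell$. It is uniformly Lipschitz in $k$, so $V_p\le C|k|$.

Let $\theta$ be the angle between $k$ and $\ell$. For $4|k|<|\ell|\le1$, Taylor expansion gives

$$V_f^2=k^2\Big[\sin^22\theta+O\Big(\frac{|k|}{|\ell|}\Big)\Big],\qquad V_p^2=k^2\Big[\sin^2\theta+O\Big(\frac{|k|}{|\ell|}+\ell^2\Big)\Big].\tag{A1}$$

## Appendix B: The one-loop sum

Let $X$ be a cascade and $Q=Q(X)$. All occupation factors in its steep splittings equal one. Hence

$$(B^\dagger\mathcal D^{-1}B)_{XX}=\frac T{L^2}\Big[\frac12\sum_{k\ \rm fluid}\sum_\ell\frac{V_f^2}{\mathcal D(Y)}+\sum_{k\ \rm particle}\sum_\ell\frac{V_p^2}{\mathcal D(Y)}\Big],$$

where $\ell$ runs over the steep splittings. The factor $1/2$ accounts for unordered pairs. The error terms below depend only on $T$, and are uniform in $X$, $L$ and $\bar\nu\ge1$.

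By (21) and (22),

$$\frac1{\mathcal D(Y)}=\frac{1+O(Q/|\ell|)}{2\nu(|\ell|)\,\ell^2}\quad\text{(fluid parent)},\qquad\frac1{\mathcal D(Y)}=\frac{1+O(Q/|\ell|)}{(1+u)\,\nu(|\ell|)\,\ell^2}\quad\text{(particle parent)}.$$

We make three replacements, each of which changes the term with parent $k$ by $O(k^2)$.

(*i*) We drop the errors here and in (A1). This is allowed because $L^{-2}\sum_{4Q<|\ell|\le1}(Q/|\ell|^3+1)\le C$.

(*ii*) We extend the summation to $Q<|\ell|<2$. The added momenta lie in $Q<|\ell|\le5Q$ or in $3/4\le|\ell|<2$, and both ranges have bounded logarithmic width. This also covers $Q\ge1/4$, when the original sum is empty.

(*iii*) We replace the sum by an integral. The mesh $2\pi/L$ is at most $Q$, and the summand has gradient $O(k^2/|\ell|^3)$.

Both angular averages equal $1/2$. A fluid parent therefore contributes

$$k^2\Big[\frac T{16\pi}\int_Q^2\frac{dq}{q\,\nu(q)}+O(1)\Big]=k^2\big[\nu(Q)-\bar\nu+O(1)\big].$$

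Since $u(1+u)=4$, a particle parent contributes

$$k^2\Big[\frac T{4\pi(1+u)}\int_Q^2\frac{dq}{q\,\nu(q)}+O(1)\Big]=uk^2\big[\nu(Q)-\bar\nu+O(1)\big].$$

Subtracting the total from $\mathcal D(X)$, we find

$$\mathcal E(X)=\big[\bar\nu+O(1)\big]\Big[\sum_{\rm fluid}k^2+u\,(p^2+p'^2)\Big].$$

By (21), the second bracket lies between $Q^2$ and $4uQ^2$. Choosing $\bar\nu$ larger than twice the bound on the $O(1)$ term proves (23).
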